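\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\hSLE}{hSLE}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\HH}{\mathbb H}
\newcommand{\U}{\mathbb U}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\LT}{\mathcal T}
\newcommand{\LF}{\mathcal F}
\newcommand{\LE}{\mathcal E}
\newcommand{\hk}{\hat\kappa}
\newcommand{\eps}{\epsilon}

\title{Hypergeometric SLE with $\kappa\in(4,8]$:\\ Reversibility in the Full Range and Convergence of UST in Arbitrary Quads}
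\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that hypergeometric $\SLE_\kappa(\nu)$ is a continuous and reversible curve for all $\kappa\in(4,8]$ and $\nu>\kappa/2-6$. At $\kappa=8$ this is the range $\nu>-2$ conjectured by Han, Liu and Wu. We also remove all boundary regularity from the convergence of the uniform spanning tree (UST). In conformal coordinates, under Carath\'eodory convergence alone, the Peano curve converges to $\SLE_8$ in Dobrushin domains and to $\hSLE_8$ in topological rectangles, jointly with the loop-erased random walk branch. We give a necessary and sufficient condition for convergence in the original coordinates.
\end{abstract}

\section{Introduction}
Schramm--Loewner evolution (SLE) was introduced in \cite{Sch00} to describe scaling limits of planar lattice models, with the uniform spanning tree (UST) as a motivating example. Lawler, Schramm and Werner \cite{LSW04} proved that the UST Peano curve converges to $\SLE_8$ when one boundary arc is wired and the other is free. Han, Liu and Wu \cite{HLW} treated topological rectangles with alternating boundary conditions. They identified the limit as the hypergeometric SLE $\hSLE_8$, and deduced that $\hSLE_8(\nu)$ is continuous and reversible.

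Their results have two restrictions. Continuity and reversibility are proved for $\nu\ge0$, but are expected for $\nu>-2$. Convergence is proved when the boundary is a simple $C^1$ curve, approximated at rate $O(\delta)$. The smoothness assumption goes back to \cite{Sch00,LSW04} and persists in the extensions \cite{LPW25,LW23}. In this article we remove both restrictions.

A \emph{polygon} is a bounded simply connected domain with finitely many marked prime ends, listed counterclockwise. It is a \emph{Dobrushin domain} if there are two marked points, and a \emph{quad} if there are four. We write $(xy)$ for the counterclockwise boundary arc from $x$ to $y$, and $\U$ for the unit disc. Curves are compared in the uniform distance modulo reparameterization.

\subsection{Hypergeometric SLE}
The process $\hSLE_\kappa(\nu)$ in a quad $(\Omega;a,b,c,d)$ runs from $a$ to $d$ and has marked points $(b,c)$. For $\kappa>4$ it is defined in \cite[Section 3]{HLW} for $\nu>\kappa/2-6$; we recall the definition in Section~\ref{sec:hsle}. We write $\hSLE_8$ for $\hSLE_8(0)$.

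\begin{theorem}\label{thm:rev}
Fix $\kappa\in(4,8]$, $\nu>\kappa/2-6$ and a quad $(\U;a,b,c,d)$. Then $\hSLE_\kappa(\nu)$ from $a$ to $d$ with marked points $(b,c)$ is almost surely generated by a continuous curve. Its time-reversal is $\hSLE_\kappa(\nu)$ from $d$ to $a$ with marked points $(c,b)$. In particular, this holds for $\kappa=8$ and every $\nu>-2$.
\end{theorem}

For $\kappa=8$, the range $\nu\ge0$ is \cite[Theorem 1.1]{HLW}. For $\kappa\in(4,8)$, Wu \cite{Wu20} proved continuity, and reversibility for $\nu\ge\kappa/2-4$. Liu \cite{Liu24} extended reversibility to $\nu>-2$, and $\nu=-2$ is ordinary $\SLE_\kappa$ \cite{MS16c}. The new cases are therefore $\kappa=8$ with $\nu\in(-2,0)$, and $\kappa\in(4,8)$ with $\nu\in(\kappa/2-6,-2)$. In both, the curve can bounce off $(bc)$. Reversibility fails for $\kappa>8$ \cite[Lemma 3.4]{HLW}. For $\kappa\le4$ see \cite{Zha22}, and for the reversal of $\SLE_\kappa(\underline\rho)$ see \cite{Yu22}.

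We obtain the bouncing process as a conditional law of one which avoids $(bc)$.

\begin{proposition}\label{prop:pair}
Fix $\kappa\in(4,8]$ and $\nu\in(\kappa/2-6,\kappa/2-4)$, and set $r=4(\nu+6-\kappa)/\kappa$. Let $\eta$ be $\hSLE_\kappa(\nu+\kappa/2)$ in $(\U;a,b,c,d)$, and let $D$ be the component of $\U\setminus\eta$ with $[bc]$ on its boundary. Given $\eta$, let $\sigma$ be $\SLE_{16/\kappa}(r)$ in $D$ from $c$ to $b$, with force point next to $c$ on the side away from $(bc)$.

Let $\Omega_\sigma$ be the component of $\U\setminus\sigma$ with $(da)$ on its boundary. Let $b'$ be the point of $\sigma\cap(ab]$ closest to $a$ along the boundary, and $c'$ the point of $\sigma\cap[cd)$ closest to $d$. Given the quad $(\Omega_\sigma;a,b',c',d)$, the curve $\eta$ is $\hSLE_\kappa(\nu)$ in this quad.
\end{proposition}

Two ideas in the proof come from \cite{Liu24}, where $\kappa<8$. One is to condition on the point where the curve hits $(cd)$. The other is to integrate out this point after revealing a second curve. There the second curve has parameter $\kappa$ and relates $\nu$ to $-2$. Here it has the dual parameter $16/\kappa$ and relates $\nu+\kappa/2$ to $\nu$, which gives the whole range.

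\subsection{Uniform spanning tree (UST)}
Discrete polygons on $\delta\Z^2$ are defined in Section~\ref{sec:tight}. We say that $(\Omega_\delta;x_1^\delta,\dots,x_{2N}^\delta)$ converges to $(\Omega;x_1,\dots,x_{2N})$ in the \emph{Carath\'eodory sense} if there are conformal maps $\phi_\delta:\Omega_\delta\to\U$ and $\phi:\Omega\to\U$ such that $\phi_\delta^{-1}\to\phi^{-1}$ locally uniformly and $\phi_\delta(x_j^\delta)\to\phi(x_j)$. We keep the names of the marked points for their images.

In a Dobrushin domain with $(ab)$ wired, the UST has one Peano curve $\eta_\delta$. In a quad with $(ab)$ and $(cd)$ wired separately, it has Peano curves $\eta^L_\delta$ from $a$ to $d$ and $\eta_\delta^R$ from $b$ to $c$. They are separated by the branch $\gamma_\delta^M$ of the tree from $(ab)$ to $(cd)$.

\begin{theorem}\label{thm:ust}
Assume only convergence in the Carath\'eodory sense.
\begin{itemize}
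\item[(1)] In a Dobrushin domain, $\phi_\delta(\eta_\delta)$ converges weakly to $\SLE_8$ in $\U$ from $a$ to $b$.
\item[(2)] In a quad, $\phi_\delta(\eta_\delta^L;\gamma_\delta^M;\eta_\delta^R)$ converges weakly to a triple $(\eta^L;\gamma^M;\eta^R)$. The curve $\eta^L$ is $\hSLE_8$ in $(\U;a,b,c,d)$, and $\gamma^M$ is its boundary in $\U$. Given $\gamma^M$, the curves $\eta^L$ and $\eta^R$ are independent $\SLE_8$ curves in the two components of $\U\setminus\gamma^M$.
\end{itemize}
\end{theorem}

The limit in (2) is the triple of \cite[Theorem 1.4]{HLW}. So the description of $\gamma^M$ as an $\SLE_2(-1,-1;-1,-1)$ in \cite[Theorem 1.5]{HLW} also holds in every quad.

\begin{corollary}\label{cor:plane}
Suppose in addition that $\partial\Omega$ is locally connected. The curves of Theorem~\ref{thm:ust} converge in the plane, to the images of their limits under $\phi^{-1}$, if and only if $\phi_\delta^{-1}\to\phi^{-1}$ uniformly on $\overline\U$. This holds whenever $\partial\Omega$ is a Jordan curve and the boundary arcs converge as curves, at any rate.
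\end{corollary}

Earlier proofs use smoothness to control random walk reflected at the free boundary, and then show that the trunks of the tree and of its dual are disjoint. We use the following estimate instead. Its proof needs no estimate on reflected walks.

\begin{theorem}\label{thm:fat}
Consider polygons with $2N$ marked points which converge in the Carath\'eodory sense, with any boundary condition. For all $\eps,p>0$ there is $q>0$ such that, for small $\delta$, the following holds with probability at least $1-p$. Every segment of a Peano curve whose image under $\phi_\delta$ has diameter at least $\eps$ visits all Peano vertices in $\phi_\delta^{-1}(B)$, for some disc $B\subset\U$ of radius $q$. Consequently, the images of the Peano curves are tight.
\end{theorem}

Volume estimates for the Peano curve in the bulk appear in \cite{HS18}. For $N\ge3$, Theorem~\ref{thm:fat} gives the tightness needed in \cite{LPW25} without regularity. We do not identify the limit in that case.

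Section~\ref{sec:pre} collects known facts. Theorem~\ref{thm:rev} is proved in Section~\ref{sec:hsle}, and the results on the UST in Section~\ref{sec:ust}. These two sections are independent.

\section{Preliminaries on SLE}\label{sec:pre}
\paragraph{$\SLE_k(\underline\rho)$ process.}
This is the Loewner chain $\partial_tg_t=2/(g_t-W_t)$ with
\[
dW_t=\sqrt k\,dB_t+\sum_j\frac{\rho_j\,dt}{W_t-V_t^j},\qquad dV_t^j=\frac{2\,dt}{V_t^j-W_t},
\]
in integrated form. We write $V^x$ for the process started at $x$. For a boundary interval, $\bar\rho$ is the sum of the weights between the starting point and that interval. We use the following facts.
\begin{itemize}
\item The process is generated by a continuous curve up to and including the continuation threshold. If all $\bar\rho>-2$, the curve ends at its target \cite[Theorem 1.3]{MS16a}. It avoids open intervals with $\bar\rho\ge k/2-2$ \cite[Lemma 2.1]{MW17}.
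\item Give the target the weight which makes the total $k-6$. Then any other marked point may serve as target, until the two are disconnected \cite{SW05}.
\item For $k<4$ and $r>-2$, $\SLE_k(r)$ with force point next to its starting point is reversible \cite[Theorem 1.1]{MS16b}. Almost surely it misses any given boundary point other than its endpoints \cite[Theorem 1.8]{MW17}.
\item If also $r<k/2-2$, take a simple crosscut from the starting point to an interval on the side of the force point. With positive probability, the curve hits this interval before leaving a given neighborhood of the crosscut \cite[Lemma 2.5]{MW17}.
\end{itemize}

Let $u\in\R$ be an unmarked point and $w\in\{-4,k\}$. Until $u$ is swallowed,
\begin{equation}\label{eq:N}
N_t(u)=g_t'(u)\,|g_t(u)-W_t|^{w/k}\prod_j|g_t(u)-V_t^j|^{w\rho_j/(2k)}
\end{equation}
is a local martingale, and weighting by it adds a force point of weight $w$ at $u$ (compare \cite{SW05}). Indeed, in It\^o's formula the terms containing $\rho_j$ cancel, and the remaining drift is proportional to $(w-k)(w+4)$. No factor vanishes when $W$ meets some $V^j$, so this holds through such collisions.

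\paragraph{Flow lines.}
Fix $\kappa\in(4,8]$, and set $\hk=16/\kappa$, $\lambda=\pi/\sqrt{\hk}$ and $\chi=2/\sqrt{\hk}-\sqrt{\hk}/2$. Let $h$ be a Gaussian free field (GFF) in $\HH$ with piecewise constant boundary values. The following facts are from \cite[Theorems 1.1--1.5, Sections 6 and 7]{MS16a}; see also \cite[Section 2.2]{MW17}.
\begin{itemize}
\item[(F1)] The flow line from $x$ to $\infty$ with angle $\theta$ is determined by $h$. It is the $\SLE_{\hk}(\underline\rho)$ for which $(h+\theta\chi)/\lambda$ equals $-1-\bar\rho$ left of $x$ and $1+\bar\rho$ right of $x$.
\item[(F2)] The counterflow line of $h-\pi\chi/2$ from $\infty$ to $x$ is determined by $h$. It is the $\SLE_\kappa(\underline\rho)$ for which $h/\lambda$ equals $3-\hk-\hk\bar\rho/4$ left of $x$ and $\hk/2-1+\hk\bar\rho/4$ right of $x$. The flow line of $h$ from $x$ with angle $0$ traces its boundary on the side of $(-\infty,x)$.
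\item[(F3)] Of two flow lines, one which starts further left and has a larger angle stays to the left.
\item[(F4)] Condition on a flow line of angle $\theta$, stopped on hitting a boundary interval. The restrictions of $h$ to the complementary components are independent GFFs. Map a component to $\HH$, fixing $\infty$ for the unbounded one, and sending the point where a bounded one is closed off to $\infty$. The boundary values are then unchanged on real intervals, and equal $-\lambda-\theta\chi$ and $\lambda-\theta\chi$ on the left and right sides of the curve. A flow or counterflow line of $h$ which stays in the closure of a component is the corresponding line of the restricted field.
\end{itemize}

\paragraph{$\SLE_8$.}
An $\SLE_8$ curve $\zeta$ in a Jordan domain almost surely has the following properties.
\begin{itemize}
\item[(S1)] It is continuous and space-filling, and $\zeta[0,t]$ is its hull at time $t$ \cite{LSW04}.
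\item[(S2)] Each nontrivial segment contains an open disc which the rest of the curve avoids.
\item[(S3)] It visits each of the two open boundary arcs in order, never returning to a point it has passed.
\end{itemize}
For (S2), hulls have interior points by Baire's theorem and scaling, and the Markov property applies at rational times. For (S3), stop $\zeta$ at a rational boundary point. Its frontier is an $\SLE_2(-1,-1;-1,-1)$ by \cite[Corollary 1.6]{HLW}, and so avoids the interval just swallowed.

\section{Hypergeometric SLE with $\kappa\in(4,8]$}\label{sec:hsle}
Fix $\kappa\in(4,8]$ and $\rho=\nu+2>\kappa/2-4$. In $\HH$, with $a=0<b<c$ and $d=\infty$, set
\[
F(z)={}_2F_1\Big(\frac{2\rho}\kappa,1-\frac4\kappa;\frac{2\rho+4}\kappa;z\Big),\qquad Z_t=\frac{V_t^b-W_t}{V_t^c-W_t},\qquad R_t=(V_t^c-W_t)^{4/\kappa-1}F(Z_t).
\]
Let $\QQ$ be the law of $\SLE_\kappa(\rho,\kappa-4-\rho)$ with force points $(b,c)$. Up to the swallowing time $T_c$ of $c$, the process $\hSLE_\kappa(\nu)$ is $\QQ$ weighted by $R$. That is,
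\begin{equation}\label{eq:sde}
dW_t=\sqrt\kappa\,dB_t+\Big(\frac{\rho}{W_t-V_t^b}-\frac{\rho}{W_t-V_t^c}-\kappa\frac{F'(Z_t)}{F(Z_t)}\,\frac{1-Z_t}{V_t^c-W_t}\Big)dt.
\end{equation}
After $T_c$ it continues as $\SLE_\kappa$ towards $d$. In other quads it is defined by conformal invariance.

\subsection{Continuity}
For $u\in(cd)$, set
\[
m_\nu(u)=|u-a|^{-4/\kappa}\,|u-b|^{-2\rho/\kappa}\,|u-c|^{(2\rho+8)/\kappa-2}\,|u-d|^{-4/\kappa},
\]
omitting the factor of a point at infinity. This is integrable because $\kappa>4$ and $\rho>\kappa/2-4$. The exponents sum to $-2$, so the normalized measure is conformally invariant. Let $\PP_\nu^u$ be the law of $\SLE_\kappa(2;\rho,\kappa-4-\rho)$ from $a$ to $u$ with force points $(d;b,c)$. All its partial sums exceed $-2$, so it is a continuous curve ending at $u$.

For $\kappa<8$, the next lemma is \cite[Theorem 1.1]{Liu24}. We give a proof that includes $\kappa=8$.

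\begin{lemma}\label{lem:mix}
Under $\PP^u_\nu$, the curve meets $[cd]$ only at its endpoint. Sample $u$ with density proportional to $m_\nu$, then a curve with law $\PP_\nu^u$, and then an $\SLE_\kappa$ from $u$ to $d$ in the remaining domain. The concatenation is $\hSLE_\kappa(\nu)$. In particular, $\hSLE_\kappa(\nu)$ is generated by a continuous curve.
\end{lemma}
\begin{proof}
Under $\QQ$, take $w=-4$ in \eqref{eq:N}, so that $N_0=m_\nu$. The substitution $s=(V_t^c-W_t)/(g_t(u)-W_t)$ and Euler's integral give
\begin{equation}\label{eq:euler}
\int_c^\infty N_t(u)\,du=(V_t^c-W_t)^{4/\kappa-1}\int_0^1\frac{s^{-4/\kappa}(1-s)^{(2\rho+8)/\kappa-2}}{(1-Z_ts)^{2\rho/\kappa}}\,ds=CR_t,
\end{equation}
with $C>0$ a constant. Let $\tau_n$ be the first time that $V_t^c-W_t\le1/n$ or $t+|W_t|\ge n$. Each $N(u)$ is bounded up to $\tau_n$, so $R$ is a positive martingale up to $\tau_n$. The integral representation also shows that $\inf_{[0,1)}F>0$. Thus $R_t$ would blow up if $V_t^c-W_t$ tended to $0$. Hence $T_c=\infty$ under $\QQ$.

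Next consider $\PP_\nu^u$ with $u$ sent to $\infty$. It is a law of the form $\QQ$ with the extra drift $2/(W-V^d)$, where $d<0$. This drift is bounded while $W-V^d$ stays away from $0$, so $c$ is not swallowed before $d$. Since $V^b-V^d$ increases, the drift from $b$ and $c$ is bounded when $W-V^d$ is small. There $W-V^d$ is a multiple of a Bessel process of dimension $1+8/\kappa\ge2$, with a bounded drift, so it does not reach $0$. Thus neither $c$ nor $d$ is ever swallowed, which is the first claim.

Now return to $d=\infty$. By change of target, $\PP_\nu^u$ is $\SLE_\kappa(\rho,\kappa-4-\rho,-4)$ with force points $(b,c,u)$, and $T_c$ is the time at which it reaches $u$. Up to $\tau_n$, its density with respect to $\QQ$ is $N_{\tau_n}(u)/N_0(u)$. By \eqref{eq:euler}, the mixture over $u$ has density $R_{\tau_n}/R_0$. Let $n\to\infty$.
\end{proof}

\begin{lemma}\label{lem:cont}
Fix $(\U;a,b,c,d)$, and let $d_n\in(cd)$ tend to $d$. Then $\hSLE_\kappa(\nu)$ in $(\U;a,b,c,d_n)$ converges weakly to $\hSLE_\kappa(\nu)$ in $(\U;a,b,c,d)$.
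\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:mix}. The densities of $u$ converge in $L^1$. The law of the final $\SLE_\kappa$ is weakly continuous in its target, because the remaining domain has locally connected boundary. So it suffices to show that, for fixed $u$, the laws $\PP_\nu^u$ converge in total variation.

Send $(a,u)$ to $(0,\infty)$, so that $d_n<d<0$, and work under the law with force point $d$. Set $X=W-V^d$ and $\Delta=V^d-V^{d_n}$. The two drifts differ by $\beta=2\Delta/(X(X+\Delta))$. By Girsanov's theorem, it is enough to show that $\int_0^\infty\beta_t^2\,dt\to0$ almost surely.

Let $\ell>0$ be the distance from $d$ to the curve. Set $L=V^{d+\ell/2}-V^d<X$ and $J=\Delta/L$. Loewner's equation gives
\[
(\log J)'=\frac2X\Big(\frac1{X-L}-\frac1{X+\Delta}\Big)\ge\frac{2L}{X^2(X+\Delta)},
\qquad\text{so}\qquad
\beta^2\le\frac{4J^2L}{X^2(X+\Delta)}\le(J^2)'.
\]
By reflection, each $g_t$ is univalent in $B(d,\ell)$. Koebe's distortion theorem gives $\sup_tJ_t\le C|d_n-d|/\ell$ for large $n$, and the claim follows.
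\end{proof}

\subsection{Reversibility}
\begin{proof}[Proof of Proposition~\ref{prop:pair}]
Set $\nu'=\nu+\kappa/2$, and note that $r=\hk-4+\hk\rho/4\in(-2,\hk/2-2)$. Work in $\HH$ with $a=\infty$ and $b<c<d$. Sample $u\in(c,d)$ with density proportional to $m_{\nu'}$. Given $u$, let $h$ be the GFF with the following boundary values:
\begin{equation}\label{eq:table}
\begin{array}{c|ccccc}
&(-\infty,b)&(b,c)&(c,u)&(u,d)&(d,\infty)\\\hline
h/\lambda&3-\hk&-3-r&-1&\hk-1&\hk/2-1
\end{array}
\end{equation}
By (F2), the counterflow line $\eta^u$ from $\infty$ to $u$ has law $\PP^u_{\nu'}$. We complete it to $\eta$ as in Lemma~\ref{lem:mix}. Since $\nu'+2>\kappa/2-2$, the curve $\eta$ avoids $[b,c]$.

Let $\gamma$ be the flow line from $u$ with angle $0$, and let $\sigma$ be the flow line from $c$ with angle $\theta=(r+2)\lambda/\chi>0$. Stop both when they hit $(-\infty,b]$. The partial sums for $\gamma$ on the last four intervals of \eqref{eq:table} are at least $\hk/2-2$. So, by (F2), $\gamma$ is a crosscut from $u$ to some $X<b$, and it cuts off the domain $D$.

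\emph{First, we find the law of $\sigma$ given $\eta$.} By (F3), $\sigma$ stays in $\overline D$. By (F4), it is conditionally independent of $\eta$ given $\gamma$. The value of $(h+\theta\chi)/\lambda$ is $1+r$ on $(c,u)$ and on $\gamma$, is $-1$ on $(b,c)$, and is $5-\hk+r$ on $(X,b)$. Hence $\sigma$ is $\SLE_{\hk}(\hk-6-r;r)$ in $D$ from $c$ to $X$ with force points $(b;c^+)$. By change of target, it is $\SLE_{\hk}(r)$ in $D$ from $c$ to $b$, stopped on hitting $[X,b]$.

So $(\eta,\sigma)$ is the pair in the statement, with $\sigma$ stopped at the time $S$ when it hits $b'$. The rest of $\sigma$ does not affect $(\Omega_\sigma;a,b',c',d)$. Moreover, $\sigma[0,S]$ is bounded and almost surely avoids $[u,\infty)$.

\emph{Second, we find the law of $\eta^u$ given $(u,\sigma)$.} The curve $\eta^u$ stays in $\overline{\Omega_\sigma}$. By (F4), the field in $\Omega_\sigma$ has the values \eqref{eq:table} for the points $(b',c',u,d)$, except that $-3-r$ is replaced by $-1-r$. Since $-1-r=3-\hk-\hk\rho/4$, (F2) shows that $\eta^u$ has law $\PP^u_\nu$ in $(\Omega_\sigma;a,b',c',d)$.

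\emph{Third, we find the law of $u$ given $\sigma$.} Let $\hat\QQ$ be the law of $\SLE_{\hk}$ from $c$ with weights $\hk-6-r$, $r$ and $-\hk/2$ at $b$, $c^+$ and $d$. By (F1), the law of $\sigma$ given $u$ has one more force point, of weight $\hk$ at $u$. The corresponding local martingale \eqref{eq:N} is
\[
\hat N_t(u)=g_t'(u)\,|g_t(u)-W_t|\,|g_t(u)-V_t^b|^{(\hk-6-r)/2}\,|g_t(u)-V_t^{c^+}|^{r/2}\,|g_t(u)-V_t^d|^{-\hk/4}.
\]
It is bounded until $\sigma$ leaves $B(0,n)$ or comes within distance $1/n$ of $[u,\infty)$. Under the law given $u$, the probability that this happens before $S$ tends to $0$ as $n\to\infty$. So this law has density $\mathbf 1_{\{c'<u\}}\hat N_S(u)/\hat N_0(u)$ with respect to $\hat\QQ$, on the event that $\sigma[0,S]$ is bounded and avoids $[d,\infty)$.

We have
\[
\frac{\hk-4-r}2=-\frac{2\rho}\kappa,\qquad \frac r2=\frac{2\rho+8}\kappa-2,\qquad \frac{\hk}4=\frac4\kappa.
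\]
At time $0$ we have $W_0=V_0^{c^+}$, and these identities give $\hat N_0=m_{\nu'}$. Hence the density of $u$ given $\sigma$ is proportional to $\hat N_S(u)$ on $(c',d)$. At time $S$ we have $W_S=V_S^b$ instead. The same identities give $\hat N_S(u)=g_S'(u)\,m_\nu(g_S(u))$, with $m_\nu$ taken in the image of $(\Omega_\sigma;a,b',c',d)$ under $g_S$.

By Lemma~\ref{lem:mix}, the second and third steps show that $\eta$ is $\hSLE_\kappa(\nu)$ in this quad, given $\sigma[0,S]$. This law depends only on the quad.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rev}]
Continuity is in Lemma~\ref{lem:mix}. For $\nu\ge\kappa/2-4$, reversibility is known from \cite{Wu20} and \cite[Theorem 1.1]{HLW}. Let $\nu<\kappa/2-4$, and call a conformal modulus \emph{good} if $\hSLE_\kappa(\nu)$ is reversible in quads with that modulus.

Take $(\eta,\sigma)$ as in Proposition~\ref{prop:pair}. The curve $\eta$ is reversible because $\nu+\kappa/2>\kappa/2-4$, and $\sigma$ is reversible given $\eta$. So the reversed pair is the pair of Proposition~\ref{prop:pair} with $(a,b)$ and $(d,c)$ exchanged. It determines the same domain $\Omega_\sigma$ and the same points $b',c'$. Applying the proposition to both pairs shows that the modulus of $(\Omega_\sigma;a,b',c',d)$ is almost surely good.

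Since $r<\hk/2-2$, with positive probability $\sigma$ hits $(ab)$ before leaving any given neighborhood of $[bc]$. The modulus of $\Omega_\sigma$ is then close to that of the original quad, which was arbitrary. So good moduli are dense.

Given any quad, choose $d_n\to d$ as in Lemma~\ref{lem:cont}, with good moduli. The processes from $a$ to $d_n$ converge weakly. So do the processes from $d_n$ to $a$, since they are the images of the former under the anticonformal maps exchanging $(a,b)$ and $(d_n,c)$. Time-reversal is continuous, so the limit is reversible.
\end{proof}

\section{Convergence of UST in arbitrary domains}\label{sec:ust}
\subsection{UST in polygons: tightness}\label{sec:tight}
We use the discretization of \cite{LSW04}. The medial description in \cite{HLW} gives the same trees and moves the curves by $O(\delta)$.

An edge of $\delta\Z^2$ and its dual edge are the diagonals of a square, called a \emph{tile}. Take $N$ primal trees and $N$ dual trees, pairwise disjoint, and join them alternately into a cycle by $2N$ sides of tiles. The bounded complementary component $\Omega_\delta$, marked at the midpoints of these sides, is a \emph{discrete polygon}. Its boundary arcs are alternately wired and dual-wired.

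Form a graph from the primal diagonals of the tiles in $\Omega_\delta$, and contract each wired arc to a vertex. A \emph{boundary condition} identifies these vertices further according to a non-crossing partition. For quads we make no further identification. Let $\LT$ be the UST of this graph. Let $\LT^*$ consist of the dual diagonals of the remaining tiles; it is the UST of the dual graph.

The diagonals in $\LT\cup\LT^*$ cut $\Omega_\delta$ into right triangles. Joining the midpoints of the two legs of each triangle gives $N$ disjoint simple \emph{Peano curves}. They connect the marked points in pairs, and visit each such midpoint, called a \emph{Peano vertex}, once.

The word \emph{image} refers to $\phi_\delta$. The Beurling and Koebe estimates give a constant $C$ such that
\begin{equation}\label{eq:holder}
\diam\phi_\delta(A)\le C(\diam A)^{1/2}\qquad\text{for all connected }A\subset\Omega_\delta.
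\end{equation}
In particular, all triangles have small images.

Next, let $v$ be a vertex whose image tends to $z\in\U$. Then $\limsup\dist(v,\partial\Omega_\delta)\le\omega(z):=\dist(\phi^{-1}(z),\partial\Omega)$, and $\omega(z)\to0$ as $|z|\to1$ because $\Omega$ is bounded. By the discrete Beurling estimate, simple random walk from $v$ meets $\partial\Omega_\delta$ before moving distance $\omega(z)^{1/2}$, with probability tending to $1$. With \eqref{eq:holder}, this gives the following.
\begin{itemize}
\item[(RW)] Stop the walk from $v$ when it meets $\partial\Omega_\delta$. The diameter of its image tends to $0$ in probability as $\delta\to0$ and then $|z|\to1$. The same holds on the dual lattice.
\end{itemize}

The proof of Theorem~\ref{thm:fat} has two parts. Lemma~\ref{lem:bdry} keeps segments from running along the boundary. Lemmas~\ref{lem:couple} and~\ref{lem:bulk} treat the interior by comparison with a smooth domain.

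\begin{lemma}\label{lem:bdry}
For $\eps,p>0$ there is $s\in(0,\eps/4)$ such that, for small $\delta$, the following holds with probability at least $1-p$. Every segment of a Peano curve whose image has diameter at least $\eps$ has an image which meets $\{|z|\le1-s\}$.
\end{lemma}
\begin{proof}
Choose finitely many small discs $B(\xi,\eps')$, centered on $\partial\U$ and at positive distance from the marked points. Choose them so that every angular interval of length $\eps/2$ contains the angular range of one of them in its interior.

Suppose that $\xi$ lies on a wired arc. Run Wilson's algorithm rooted at this arc, starting from a vertex whose image tends to $(1-2s)\xi$. By (RW), with probability close to $1$ for small $s$ and $\delta$, the image of the walk stays in $B(\xi,\eps')$ until the walk meets $\partial\Omega_\delta$. It then meets the boundary on the wired arc, without having been reflected. Its loop-erasure is a path in $\LT$ whose image crosses the annulus $\{1-s<|z|<1\}$ inside $B(\xi,\eps')$. If $\xi$ lies on a dual-wired arc, use $\LT^*$ in the same way.

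With probability at least $1-p$, such a path exists for every $\xi$. A curve of diameter at least $\eps$ in the annulus covers an angular interval of length $\eps/2$, so it meets one of these paths. Peano curves do not meet $\LT\cup\LT^*$.
\end{proof}

\begin{lemma}\label{lem:couple}
Let $\Omega_\delta\to\Omega$ and $\Omega'_\delta\to\Omega'$ be polygons with any boundary conditions, and let $K\subset\Omega\cap\Omega'$ be compact. The trees $\LT$ and $\LT'$ can be coupled so that the number of tiles meeting $K$ in which they differ has bounded expectation as $\delta\to0$.
\end{lemma}
\begin{proof}
Take an open set $U$ with $K\subset U$ and $\overline U\subset\Omega\cap\Omega'$. Let $\LT^w$ be the UST of the graph obtained by identifying all vertices outside $U$. Identifying vertices decreases the UST stochastically \cite[Theorem 6.2]{Lyo03}. So, by Strassen's theorem, there is a coupling with $\LT^w\subset\LT\cap\LT'$. The expected number of differences is at most
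\[
\sum_e\big(\PP[e\in\LT]+\PP[e\in\LT']-2\PP[e\in\LT^w]\big),
\]
a sum over $O(\delta^{-2})$ edges.

We claim that if a finite connected graph agrees with $\Z^2$ within distance $n$ of an edge $e=xy$, then $e$ belongs to its UST with probability at least $1/2-Cn^{-2}$. Applied to $\LT^w$ and to the duals of $\LT$ and $\LT'$, with $n$ of order $1/\delta$, the claim bounds each term of the sum by $O(\delta^2)$.

By Kirchhoff's formula, the probability is the effective resistance. This is at least $2(f(x)-f(y))-\LE(f)$ for any function $f$, where $\LE$ is the Dirichlet energy. Let $V$ be the voltage in $\Z^2$ of a unit current from $x$ to $y$. Then $\LE(V)=1/2$, and $\LE(V,f)=f(x)-f(y)$ for finitely supported $f$. The expansion of the potential kernel gives $V=O(1/j)$ and $\nabla V=O(1/j^2)$ at distance $j$ from $e$. Take $f=\psi V$, where $\psi$ equals $1$ up to distance $n/2$, vanishes beyond distance $n-1$, and has gradient $O(1/n)$. Then
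\[
2(f(x)-f(y))-\LE(f)=\LE(V)-\LE((1-\psi)V)\ge1/2-Cn^{-2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:bulk}
Let $K\subset\Omega$ be compact and $\eps,p>0$. There is $q>0$ such that, for small $\delta$, the following holds with probability at least $1-p$. Every segment of a Peano curve which lies in $K$ and has diameter at least $\eps$ visits all Peano vertices of the lattice in some Euclidean disc of radius $q$.
\end{lemma}
\begin{proof}
Let $\Omega'$ be a disc containing $\overline\Omega$, with two marked points. Approximate it as in \cite[Theorem 4.8]{LSW04}, so that its Peano curve $\eta'_\delta$ converges weakly to an $\SLE_8$ curve $\zeta$. By (S2) and compactness, for each $\eps'>0$ there is a random $q'>0$ such that every segment of $\zeta$ of diameter at least $\eps'/2$ contains a disc of radius $2q'$ avoided by the rest of $\zeta$. Under an almost sure coupling, the concentric disc of radius $q'$ is eventually avoided by the rest of $\eta'_\delta$. So its Peano vertices all lie on the corresponding segment. This proves the lemma for $\eta'_\delta$, with any threshold $\eps'$ in place of $\eps$.

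Now use the coupling of Lemma~\ref{lem:couple}. Choose $m$ so that, with probability at least $1-p/2$, the trees differ in at most $m$ tiles meeting $K$. Each tile contains two steps of the Peano curves. Delete the steps in these $m$ tiles from a segment in $K$ of diameter at least $\eps$. At most $2m+1$ pieces remain, and one has diameter at least $\eps/(4m+2)$ when $\delta$ is small. This piece is also a segment of $\eta_\delta'$, so the first paragraph applies to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fat}]
On the event of Lemma~\ref{lem:bdry}, the segment has a subsegment whose image lies in $\{|z|\le1-s/2\}$ and has diameter at least $s/2$. On this disc, the maps $\phi_\delta^{-1}$ converge uniformly with their derivatives. So Lemma~\ref{lem:bulk} gives the first claim.

Parameterize each curve so that the time spent in a triangle is the area of its image, and keep it constant after it ends. All lifetimes are at most $\pi$. A segment which visits all Peano vertices in $\phi_\delta^{-1}(B)$, with $B$ of radius $q$, lasts at least $\pi q^2/4$ when $\delta$ is small. So the images are equicontinuous in probability, and hence tight.
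\end{proof}

We keep this parameterization from now on. Along a subsequence, we couple the images so that they converge uniformly, almost surely. We include in the coupling the lifetimes and the largest admissible radii $q$ for $\eps=1,1/2,1/3,\dots$, whose limits are positive. The limit curves cover $\overline\U$. A segment of duration $t$ within a lifetime has area at least $t$, so it is not constant. Theorem~\ref{thm:fat} then gives the following property.
\begin{itemize}
\item[(P)] Every nontrivial segment of a limit curve contains a \emph{private disc}: an open disc avoided by the rest of this curve and by all other limit curves.
\end{itemize}
Applying (P) to short subsegments shows that each segment is the closure of the union of its private discs.

\subsection{UST with Dobrushin boundary conditions}
Transport the curves to $\HH$ by convergent M\"obius maps, so that the curve under study runs from $0$ to $\infty$. Let $\eta$ be its limit. While $\eta[0,s]$ is bounded, let $H_s$ be the unbounded component of $\HH\setminus\eta[0,s]$, and let $2\tau(s)$ be the half-plane capacity of its complement. The function $\tau$ is continuous. It is the limit of the discrete capacities, and $H_s$ is the Carath\'eodory limit of the discrete slit domains.

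\begin{lemma}\label{lem:hull}
Let $\zeta$ be a continuous curve such that $H_s=\HH\setminus\zeta[0,\tau(s)]$ for all $s<T$. Then $\eta=\zeta\circ\tau$ on $[0,T)$.
\end{lemma}
\begin{proof}
We first show that $H_s=\HH\setminus\eta[0,s]$. Suppose that $z\in\HH\setminus H_s$ is the center of a disc $B\subset\HH$ avoided by $\eta[0,s]$. Let $t_z\le\tau(s)$ be the first time $\zeta$ hits $z$. Each $t<t_z$ equals $\tau(s')$ for some $s'\le s$, and $z\in H_{s'}$. Hence $B\subset H_{s'}$, and $\zeta[0,t]$ avoids $B$. This contradicts the continuity of $\zeta$ at $t_z$.

For $s<s'<T$, a private disc of $\eta[s,s']$ therefore lies in $H_s\setminus H_{s'}$. So $\eta[s,s']$ meets $\zeta[\tau(s),\tau(s')]$. Let $s'\downarrow s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ust}(1)]
By \cite[Theorem 4.4]{LSW04}, the driving function converges in law to $\sqrt8B$, locally uniformly. That theorem requires only that, seen from an interior point, the inradius is large in lattice units and the harmonic measure of the wired arc stays away from $0$ and $1$. Both follow from Carath\'eodory convergence.

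Include the driving function in the coupling, and let $\zeta$ be the resulting $\SLE_8$. Let $T$ be the first time that $\eta$ reaches $\infty$. Convergence of driving functions implies Carath\'eodory convergence of the slit domains. With (S1), this gives $H_s=\HH\setminus\zeta[0,\tau(s)]$ for $s<T$. So $\eta=\zeta\circ\tau$ on $[0,T)$ by Lemma~\ref{lem:hull}. As $\eta(s)\to\infty$, we have $\tau(s)\to\infty$ when $s\uparrow T$. Thus $\eta[0,T]$ covers $\HH$, and by (P) the curve ends at time $T$.
\end{proof}

\subsection{UST in quads: the observable}
Let $f$ map the quad conformally onto a rectangle $(0,1)\times(0,K)$, with $(a,b,c,d)$ sent to $(0,1,1+iK,iK)$. For a dual vertex $z$, let $u_\delta(z)$ be the probability that $\LT^*$ connects $z$ to $(bc)$ inside the quad. This is the observable of \cite{HLW}, attributed there to Smirnov. The next lemma is \cite[Lemma 4.8]{HLW}. We repeat the short argument because $\partial\Omega$ need not be locally connected here.

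\begin{lemma}\label{lem:obs}
Under Carath\'eodory convergence, $u_\delta\to\Re f$ locally uniformly.
\end{lemma}
\begin{proof}
By Wilson's algorithm, $u_\delta$ is harmonic on the dual graph, with values $0$ on $(da)$ and $1$ on $(bc)$. Its conjugate $v_\delta$ is harmonic on the primal graph, with constant values $0$ on $(ab)$ and $K_\delta>0$ on $(cd)$. Any subsequential limit $G$ of $(u_\delta+iv_\delta)/\max(1,K_\delta)$ is bounded and holomorphic.

By (RW), the real part of $G\circ f^{-1}$ equals $0$ and $\alpha$ on the vertical sides of the rectangle. Its imaginary part equals $0$ and $\beta$ on the horizontal sides, where $\max(\alpha,\beta)=1$. Repeated reflection extends $G\circ f^{-1}$ to an entire function of linear growth. Hence $G=\alpha f$ and $\beta=\alpha K$. In particular $\alpha>0$, and $u_\delta\to\Re G/\alpha=\Re f$.
\end{proof}

We also need the following description of an $\hSLE_8$ curve $\zeta$ in $(\HH;0,b,c,\infty)$. It follows from \cite[Theorem 1.4, Propositions 1.3 and 4.6]{HLW} by conformal invariance. There is a simple crosscut $\gamma$ from some $X\in(0,b)$ to some $Y\in(c,\infty)$, with unbounded side $D^L$ and bounded side $D^R$. Given $\gamma$, the curve $\zeta$ is $\SLE_8$ in $D^L$. Moreover, $\PP[z\in D^R]=\Re f(z)$.

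Let $t_Y$ be the hitting time of $Y$. By (S1) and (S3), $Y$ is the first point of $[b,\infty)$ that $\zeta$ hits, and $\HH\setminus\zeta[0,t]$ is connected for $t<t_Y$. The set $\HH\setminus\zeta[0,t_Y]$ consists of $D^R$ and an unbounded component $H$, and $\overline H\cap\gamma=\{Y\}$.

\subsection{Proof of Theorem~\ref{thm:ust}(2)}
We work in $\HH$ with $a=0$ and $d=\infty$. Let $(\eta,\eta^R)$ be a subsequential limit of the two Peano curves. Let $T_n$ be the first time that $|\eta|+1/\dist(\eta,[b,\infty))\ge n$. We use a sequence of real levels $n\to\infty$ for which the discrete versions of $T_n$ converge almost surely; this excludes only countably many levels. Then $T=\lim T_n$ is the first time that $\eta$ hits $[b,\infty]$.

\paragraph{Step 1: a martingale.}
Let $W^\delta_s$ be the value of the discrete driving function at area time $s$. Before $T_n$, the Beurling estimate bounds its increment over $[s,s']$ by a constant times the square root of the diameter of the corresponding segment. So we may assume that $W^\delta\to W$ uniformly up to each $T_n$. In the limit, the normalized maps $g_s:H_s\to\HH$ satisfy $dg_s=2\,d\tau/(g_s-W_s)$. Write $V^b_s=g_s(b)$ and $V_s^c=g_s(c)$. Let $f_s$ be the rectangle map of $(\HH;W_s,V_s^b,V_s^c,\infty)$, composed with $g_s$.

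For rational $z\in\HH$, let $I_\delta(z)$ indicate that the dual vertex nearest to the preimage of $z$ is connected to $(bc)$. We may assume that $I_\delta(z)\to I(z)$. Given an initial segment of $\eta^L_\delta$, the rest of the configuration is the UST in the quad obtained by deleting the traversed triangles. These quads converge in the Carath\'eodory sense, so Lemma~\ref{lem:obs} applies to them. The event $\{z\in H_s\}$ is open in the uniform topology. Testing against bounded continuous functions of the stopped pair $(\eta,W)$ which vanish off this event gives
\begin{equation}\label{eq:mart}
\E[I(z)\mid\LF_{s\wedge T_n}]=\Re f_{s\wedge T_n}(z)\qquad\text{on }\{z\in H_{s\wedge T_n}\},
\end{equation}
where $(\LF_s)$ is generated by $(\eta,W)$. For $|z|>n$, this event always holds.

\paragraph{Step 2: the curve up to time $T$.}
We shorten the computation of \cite[Lemma 4.12]{HLW} by expanding at infinity. All processes are stopped at $T_n$. By \eqref{eq:mart}, $\Re f_s(z)$ is a bounded martingale for $|z|>n$, and hence so is $f_s'(z)$ for $|z|\ge2n$. Up to a fixed unimodular constant, the Schwarz--Christoffel formula gives
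\[
f_s'(z)=\frac{g_s'(z)}{\pi R_s\sqrt{(g_s(z)-W_s)(g_s(z)-V_s^b)(g_s(z)-V_s^c)}},
\]
where $R_s$ is defined as in Section~\ref{sec:hsle}, with $\kappa=8$ and $\rho=2$. Set $\Sigma_j=W^j+(V^b)^j+(V^c)^j$. Since $g_s(z)=z+2\tau/z+O(z^{-2})$, we get
\[
\pi z^{3/2}f_s'(z)=\frac1{R_s}\Big(1+\frac{\Sigma_1}{2z}+\frac{\Sigma_1^2+2\Sigma_2-40\tau}{8z^2}+O(z^{-3})\Big).
\]
By Cauchy's formula, each coefficient is a bounded martingale. Let $\tilde\PP$ be the law weighted by $R_0/R$. Under $\tilde\PP$, both $\Sigma_1$ and $\Sigma_1^2+2\Sigma_2-40\tau$ are continuous martingales. In particular, $W$ is a semimartingale, with
\[
dW=d\Sigma_1+\Big(\frac2{W-V^b}+\frac2{W-V^c}\Big)d\tau,\qquad
d\Sigma_2=2W\,d\Sigma_1+d\langle W\rangle+8\,d\tau.
\]
The drift of the second martingale is $3\,d\langle W\rangle-24\,d\tau$, so $\langle W\rangle=8\tau$. Thus, under $\tilde\PP$, the process $W$ drives $\SLE_8(2,2)$ in the clock $\tau$. Under $\PP$, which is $\tilde\PP$ weighted by $R/R_0$, it solves \eqref{eq:sde} in this clock.

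This holds for every $n$. By the Dambis--Dubins--Schwarz theorem and pathwise uniqueness, an extension of the probability space carries an $\hSLE_8$ curve $\zeta$ whose driving function at time $\tau(s)$ is $W_s$, for $s<T$. Since $V^b_s>W_s$, we have $\tau(s)<t_Y$. Lemma~\ref{lem:hull} gives $\eta=\zeta\circ\tau$ on $[0,T)$. As $\eta(T)\in[b,\infty]$, it follows that $\tau(T-)=t_Y$. So $\eta[0,T]$ is the curve $\zeta[0,t_Y]$. We use the notation $\gamma,D^L,D^R,H$ for $\zeta$.

\paragraph{Step 3: the two sides.}
Let $z$ be rational. By the Markov property of $\zeta$, if $z$ has not been hit, then $\Re f_{T_n}(z)$ is the conditional probability of $\{z\in D^R\}$ given $\zeta[0,\tau(T_n)]$. By L\'evy's zero-one law, it tends to $\mathbf 1_{\{z\in D^R\}}$ on the event $\{z\in D^R\cup H\}$. Let $n\to\infty$ in \eqref{eq:mart}, at time $T_n$. Since $I(z)\in\{0,1\}$, we find that almost surely $I(z)=1$ on $\{z\in D^R\}$, and $I(z)=0$ on $\{z\in H\}$.

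A private disc of $\eta^R$ avoids $\eta[0,T]$, and $I=1$ at its rational points. So it lies in $D^R$. A private disc of the part of $\eta$ after $T$ also avoids $\eta[0,T]$, and $I=0$ at its rational points. So it lies in $H$. By (P),
\begin{equation}\label{eq:sides}
\eta^R\subset\overline{D^R},\qquad \eta(s)\in\overline H\quad\text{for }s\ge T.
\end{equation}

\paragraph{Step 4: the branch.}
Every vertex of $\gamma^M_\delta$ is adjacent to both Peano curves. By \eqref{eq:holder} and \eqref{eq:sides}, the images of $\gamma_\delta^M$ accumulate only on $\overline{D^L}\cap\overline{D^R}=\gamma$. Their endpoints tend to $X$ and $Y$.

It remains to exclude backtracking. The curve $\eta_\delta^L$ passes the vertices of $\gamma^M_\delta$ in order. So macroscopic backtracking along a subsequence would give times $s\le s'$ with $\eta(s),\eta(s')\in\gamma$ and $\eta(s')$ strictly before $\eta(s)$ on $\gamma$. For $s'\le T$, this contradicts (S3). For $s'>T$, we have $\eta(s')=Y$ by \eqref{eq:sides}, and $Y$ is the last point of $\gamma$. Since $\gamma$ is simple, the images of $\gamma_\delta^M$ therefore converge to $\gamma$ as curves.

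\paragraph{Step 5: conclusion.}
Return to $\U$. Given $\gamma_\delta^M$, the configurations on its two sides are independent USTs with Dobrushin boundary conditions, with Peano curves $\eta^L_\delta$ and $\eta_\delta^R$. By Step 4, the images of the two sides are Jordan domains whose boundaries converge as curves to those of $D^L$ and $D^R$. By Rad\'o's theorem \cite[Theorem 2.11]{Pom92}, their Riemann maps converge uniformly on $\overline\U$.

Theorem~\ref{thm:ust}(1) now applies on each side. It shows that, given $\gamma$, the curves $\eta$ and $\eta^R$ are independent $\SLE_8$ curves in $D^L$ and $D^R$. Since $\gamma$ has the law of the boundary of $\hSLE_8$, the curve $\eta$ is $\hSLE_8$. The law of the triple does not depend on the subsequence. \qed

\subsection{Consequences}
\begin{proof}[Proof of Corollary~\ref{cor:plane}]
If $\phi_\delta^{-1}\to\phi^{-1}$ uniformly, convergence in the plane follows from Theorem~\ref{thm:ust}. If the discrete boundaries converge as curves to a Jordan curve, they are uniformly locally connected, and uniform convergence follows from \cite[Corollary 2.4]{Pom92}.

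Conversely, suppose that the curves converge in the plane as stated. Then the domains $\Omega_\delta$ are uniformly bounded. If the maps do not converge uniformly, then along a subsequence there are Peano vertices $p_\delta$ with $\phi_\delta(p_\delta)\to\xi\in\partial\U$ and $|p_\delta-\phi^{-1}(\xi)|\ge\eps$.

By the length-area lemma \cite[Proposition 2.2]{Pom92}, for small $s$ there is $s_\delta\in(s,\sqrt s)$ such that the crosscut $\phi_\delta^{-1}(\U\cap\partial B(\xi,s_\delta))$ has length at most $C/\sqrt{\log(1/s)}$. This crosscut contains $\phi_\delta^{-1}((1-s_\delta)\xi)$. So it lies within $\eps/2$ of $\phi^{-1}(\xi)$ when $s$ and then $\delta$ are small. The Peano curve through $p_\delta$ joins two distinct marked points, so it meets the crosscut. Hence it has a segment of diameter at least $\eps/2$ whose image lies in $B(\xi,\sqrt s)$.

Letting $\delta\to0$ and $s\to0$, we find that one of the limit Peano curves has a nontrivial segment outside $\Omega$. This contradicts (S2).
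\end{proof}

\end{document}
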